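\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\centerline{\bf \large SPECTRUM-INDEPENDENT RESTRICTIONS ON TOPOLOGY}
\centerline{\bf \large BEYOND THE SURFACE OF LAST SCATTERING}
\vspace{1cm}

If flat space has a period of length $L$, then Sachs-Wolfe fluctuations of the
microwave background can be statistically isotropic only when
$L\geq 2R[1+\sin(\theta_0/2)]$, where $R$ is the radius of the last scattering
surface and $\theta_0$ is the angular range of the correlations. No primordial
spectrum and no Gaussianity are assumed. For the standard power-law sky this
gives $L\geq 4R$, twice the range of the matched-circles method, and the
constant $4$ is optimal. The same threshold holds for every compact flat
manifold if the density in a thin shell is known. A test is also constructed
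by which one ideal sky excludes tori slightly too large to have matched circles,
whatever the statistics of homogeneous perturbations in them.
\vspace{1.5cm}

The simplest multiply connected versions of a flat Friedmann Universe arise from
the identifications
\begin{equation}
\vec x\equiv \vec x+\vec L ,
\end{equation}
where the comoving period $\vec L$ runs over a lattice of rank one, two or three.
We call all these spaces tori and allow lattices of any shape. They were first
confronted with the COBE data in $^{1,2}$. Starobinsky $^1$ did not fix the
spectrum of perturbations. He concluded that either every size of the torus
exceeds $0.75$ of the horizon radius, or the large-angle temperature pattern has a
plane or an axis of symmetry. The symmetric cases were then examined in $^3$.
The method of matched circles $^4$ also needs no spectrum, and it gives
$L>0.985\times 2R$ $^5$. It cannot go beyond $2R$, because in a larger torus no
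point of the last scattering surface is seen twice.

Work on the region $L>2R$ has relied on Gaussian perturbations with a prescribed
spectrum. This applies to the Planck likelihood search, which reaches about
$1.03\times 2R$ for particular topologies $^6$, to forecasts for the microwave
background and three-dimensional surveys $^7$, and to calculations of the
violation of statistical isotropy $^8$. However, a Universe with an observable
topology need not have the usual spectrum. Noltmann et al. $^9$ found numerically
that changes of the spectrum at long wavelengths can enhance the topological
signal or make it undetectable. The question is therefore how large space can be
and still leave a trace that {\it no} spectrum removes. We show that the answer
is exactly $4R$.

As in $^1$, we use the Sachs-Wolfe approximation $^{10}$,
\begin{equation}
{\Delta T\over T}={1\over 3}\Phi(\vec x),\qquad |\vec x|=R ,
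\end{equation}
and we omit the factor $1/3$ below. Only the multipoles $l\geq 2$ are regarded as
observable. The potential $\Phi$ on a torus is assumed to be {\it homogeneous}:
the joint law of the differences $\Phi(\vec x)-\Phi(\vec y)$ is invariant under
translations. This only says that our position is not special. The orientation of
the lattice is arbitrary but fixed, and is not averaged over. By the
{\it standard model} we mean the Gaussian field in ${\bf R}^3$ with the spectrum
$P(k)\propto k^{-3-\alpha}$, where $\alpha=1-n_s$ and $0<\alpha<1$. The measured
value is $\alpha\approx 0.035$ $^{11}$. We normalize this field by
\begin{equation}
\langle[\Phi(\vec x)-\Phi(\vec y)]^2\rangle=
{2\over\alpha}\left({|\vec x-\vec y|\over 2R}\right)^{\alpha}.
\label{std}
\end{equation}

Our main tool is the alternating sum over the vertices of a rectangle with sides
$\vec b\perp\vec u$:
\begin{equation}
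X(\vec x;\vec b,\vec u)=\Phi(\vec x)-\Phi(\vec x+\vec b)-\Phi(\vec x+\vec u)
+\Phi(\vec x+\vec b+\vec u).
\end{equation}
It vanishes for affine functions $c+\vec c\cdot\vec x$. Hence, for a rectangle
inscribed in the sphere $|\vec x|=R$, it is determined by the multipoles
$l\geq 2$. A rectangle of any orientation can be translated onto the sphere if
$b^2+u^2\leq 4R^2$, since its vertices lie on a circle of radius at most $R$.
Now let $\vec b$ be perpendicular to both $\vec u$ and $\vec L$. Periodicity gives
$X(\vec x;\vec b,\vec u)=X(\vec x;\vec b,\vec u-\vec L)$, and homogeneity allows
the two rectangles to be translated separately. Therefore,
\begin{equation}
X(\vec x;\vec b,\vec u)\ \hbox{ and }\ X(\vec x\,';\vec b,\vec u-\vec L)
\ \hbox{ have the same law for all }\vec x,\vec x\,'.
\label{match}
\end{equation}
We call such rectangles matched. Matched circles correspond to the degenerate
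case $\vec u=\vec L$, in which $X=0$. Two matched rectangles with $b>0$ can both
be placed on the sky whenever $L<4R$.

First, let us see what (\ref{match}) implies for a statistically isotropic sky.
Suppose that $\Phi$ is continuous in the mean square, and that
$\langle a_{lm}a^{\ast}_{l'm'}\rangle=C_l\delta_{ll'}\delta_{mm'}$ for
$l,l'\geq 2$, with not all $C_l$ equal to zero. The correlation function
$C(\theta)=\sum_{l\geq2}(2l+1)C_lP_l(\cos\theta)/4\pi$ is then continuous. Let
$\theta_0$ be the smallest angle such that $C(\theta)=c_0+c_1\cos\theta$ on
$[\theta_0,\pi]$ with some constants $c_0,c_1$. In other words, no correlations
remain beyond $\theta_0$ except those of a monopole and a dipole. We have
$\theta_0>0$, since $C$ is nonzero and orthogonal to $P_0$ and $P_1$.

Write $C(\theta)=g(s)$, where $s=2R^2(1-\cos\theta)$ is the squared chord. For an
inscribed rectangle,
\begin{equation}
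\langle X^2\rangle=4\left[g(0)-g(b^2)-g(u^2)+g(b^2+u^2)\right].
\label{var}
\end{equation}
Let $L<4R$ and fix $r$ with $L/2<r<2R$. On the sphere $|\vec u-\vec L|=r$ the
length $u$ takes every value between $|L-r|$ and $r$. Equations (\ref{match}) and
(\ref{var}) give
\begin{equation}
g(s+b^2)-g(s)=g(r^2+b^2)-g(r^2)
\end{equation}
for all $s\in[(L-r)^2,r^2]$ and all $b^2\leq 4R^2-r^2$. Thus, on this interval,
the increment of $g$ over a small step does not depend on the starting point. It
is therefore an additive continuous function of the step, and $g$ is affine on
the interval. Letting $r\to 2R$, we find that
\begin{equation}
g(s)\ \hbox{ is affine for }\ (L-2R)^2\leq s\leq 4R^2 .
\label{aff}
\end{equation}
For $2R<L<4R$ this means that $2R\sin(\theta_0/2)\leq L-2R$.

If $L\leq 2R$, replace $\vec L$ by a multiple with $R<L\leq 2R$. For $L=2R$ the
interval in (\ref{aff}) is the whole of $[0,4R^2]$. For $L<2R$ the choice $r=L$
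shows that $g$ is also affine on $[0,L^2]$, which overlaps the interval in
(\ref{aff}). In both cases $\theta_0=0$, which is impossible. This proves the
first result.

\medskip\noindent
{\bf I.} {\it If a homogeneous, mean-square continuous potential on a torus
produces a nonzero statistically isotropic sky, then every period satisfies}
\begin{equation}
L\geq 2R\left(1+\sin{\theta_0\over 2}\right).
\label{main}
\end{equation}

If $C(\theta)$ is analytic for $0<\theta<\pi$, then $\theta_0=\pi$, since
otherwise $C$ would be affine in $\cos\theta$ everywhere. In particular, this is
so for the standard model, where
$C(\theta)=c_0+c_1\cos\theta-\alpha^{-1}\sin^{\alpha}(\theta/2)$. A torus can thus
have the standard temperature covariance only if
\begin{equation}
L\geq 4R
\label{four}
\end{equation}
for all its periods. There are no exceptions for flattened or elongated tori. If
instead the observed lack of correlations above $60^{\circ}$ $^{12}$ reflected an
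isotropic ensemble with $\theta_0=60^{\circ}$, the bound would be $L\geq 3R$.

The restriction (\ref{four}) cannot be evaded by a limiting sequence of spectra
either. For $2R<L<4R$ take $\vec u$ along $\vec L$, with $L/2<u<2R$ and
$b^2=4R^2-u^2$. In the standard model
$\langle X^2\rangle\propto b^{\alpha}+u^{\alpha}-(b^2+u^2)^{\alpha/2}$, which
increases strictly with $u$. The two sums in (\ref{match}) therefore have
different normal laws there, while on the torus they have equal laws. By the
triangle inequality, the total variation distance between the two ensembles of
skies is at least half the distance between these normal laws. This positive
lower bound depends only on $L/R$ and $\alpha$.

Second, we show that (\ref{main}) and (\ref{four}) cannot be improved. Let
$H(r)=1-{3\over2}r+{1\over2}r^3$ for $r\leq1$ and $H(r)=0$ for $r\geq1$. This is
the fractional overlap volume of two balls of unit diameter at distance $r$. It is
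therefore the covariance of white noise smoothed over such a ball. Consider
\begin{equation}
K(r)={1-r^{\alpha}\over\alpha}-{1-r^2\over2}\quad(r\leq1),\qquad
K(r)=0\quad(r\geq1),
\label{K}
\end{equation}
where $r=|\vec x-\vec y|/2R$. This function is not new. It is the one used in
Stein's method for simulating fractional Brownian fields $^{13}$, and mixtures of
the functions $H$ are studied in $^{14}$. We shall need the explicit decomposition
\begin{equation}
K(r)={2-\alpha\over3}H(r)+\int_0^1H(r/t)\,w(t)\,dt,\qquad
w(t)={(1-\alpha)(3-\alpha)t^{\alpha-1}+t\over3}.
\label{mix}
\end{equation}
To check it, note that both sides vanish for $r\geq1$. For $0<r<1$, minus the
derivative of the right-hand side equals
\[
{2-\alpha\over2}(1-r^2)+\left[r^{\alpha-1}-{3-\alpha\over2}+{1-\alpha\over2}r^2
\right]+{(1-r)^2\over2}=r^{\alpha-1}-r=-K'(r).
\]
All weights in (\ref{mix}) are positive. So $K$ is a covariance, with the strictly
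positive spectrum
\begin{equation}
P_{\ast}(k)={4\pi R^3\over3}\left[{2-\alpha\over3}W^2(kR)+
\int_0^1t^3W^2(kRt)\,w(t)\,dt\right],\qquad W(v)={3j_1(v)\over v}.
\end{equation}
This spectrum is smooth, tends to a constant at $kR\ll1$, and behaves as
$k^{-3-\alpha}$ at $kR\gg1$.

Take any flat manifold ${\bf R}^3/\Gamma$, not necessarily a torus, with the
observer at the origin. The shortest loop through the observer has the length
$d=\min|\gamma(0)|$, the minimum being taken over $\gamma\neq1$ in $\Gamma$. Give
the eigenmodes of the Laplacian independent Gaussian amplitudes with the variance
$P_{\ast}(k)$. By the method of images $^{15}$,
\begin{equation}
\langle\Phi(\vec x)\Phi(\vec y)\rangle=
\sum_{\gamma\in\Gamma}K\left({|\vec x-\gamma\vec y|\over2R}\right).
\label{img}
\end{equation}
If $d\geq4R$ and $|\vec x|,|\vec y|\leq R$, then
$|\vec x-\gamma\vec y|\geq d-2R\geq2R$ for $\gamma\neq1$. Only the term
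$\gamma=1$ survives. It differs from the standard kernel $-r^{\alpha}/\alpha$ by a
constant and a multiple of $|\vec x|^2-2\vec x\cdot\vec y+|\vec y|^2$. Each of
these extra terms is affine in $\vec x$ or in $\vec y$. We obtain the second
result.

\medskip\noindent
{\bf II.} {\it On every flat manifold with $d\geq4R$, the Gaussian field with the
spectrum $P_{\ast}$ reproduces the standard model in the whole ball
$|\vec x|\leq R$: all linear functionals of $\Phi$ in this ball that vanish on
affine functions have exactly the standard joint law.}
\medskip

These functionals include all multipoles $l\geq2$ and the density perturbation,
which is proportional to $\nabla^2\Phi$. What they omit is a constant and a uniform
gradient of the potential, and neither is observable $^{16}$.

The bound (\ref{main}) is attained for every $\theta_0$, too. Put
$r_0=2R\sin(\theta_0/2)$ and use the covariance $H(|\vec x-\vec y|/r_0)$ in place
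of $K$ in (\ref{img}), on a torus whose shortest period is $2R+r_0$. The images
again do not contribute. The sky is exactly isotropic, and its correlations end at
$\theta_0$.

Third, consider the manifolds whose identifications include screw motions or
glide reflections. They are not homogeneous, so (\ref{match}) is not available.
Nevertheless, the threshold stays the same if the density is known in a shell
$U=\{R-\varepsilon<|\vec x|<R\}$, however thin.

Let the manifold be compact. The translations in $\Gamma$ then form a subgroup
$\Gamma_0$ of finite index. Write $\gamma\vec y=O_{\gamma}\vec y+\vec a_{\gamma}$;
different cosets of $\Gamma_0$ have different matrices $O_{\gamma}$. For any
spectrum, the covariance of $\nabla^2\Phi$ is a sum of $G(\vec x-\gamma\vec y)$
over the cosets, where $G$ is the covariance on the covering torus. We use only
that $G$ is a $\Gamma_0$-periodic distribution. Agreement with the standard model
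would mean that
\begin{equation}
\sum_{\gamma\in\Gamma/\Gamma_0}G(\vec x-O_{\gamma}\vec y-\vec a_{\gamma})
=\kappa(\vec x-\vec y),\qquad \vec x,\vec y\in U,
\label{shell}
\end{equation}
where $\kappa(\vec u)$ is a nonzero multiple of $u^{\alpha-4}$ for $\vec u\neq0$.

The terms of (\ref{shell}) can be separated as in the proof of the
Darmois-Skitovich theorem $^{17}$. Choose $\vec v$ so that the vectors
$O_{\gamma}\vec v$ are distinct for different cosets. The operator
$D_{\gamma}=(O_{\gamma}\vec v)\cdot\nabla_x+\vec v\cdot\nabla_y$ acts on a function
of $\vec x-O_{\beta}\vec y$ as the derivative along $(O_{\gamma}-O_{\beta})\vec v$.
In particular, it annihilates this function when $\gamma=\beta$. Apply to
(\ref{shell}) the product of the $D_{\gamma}$ over all cosets other than that of
$\beta$, and put
$Q_{\beta}=\prod_{\gamma\neq\beta}[(O_{\gamma}-O_{\beta})\vec v\cdot\nabla]$.
The vectors $\vec x-O_{\beta}\vec y$ fill the open ball $B=\{u<2R\}$. Hence
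\begin{equation}
Q_1(G-\kappa)=0\ \hbox{ in }B,\qquad
Q_{\beta}G=0\ \hbox{ in }B-\vec a_{\beta}\quad(\beta\notin\Gamma_0).
\label{sep}
\end{equation}

We also need the fact that no product of directional derivatives annihilates
$\kappa$. By induction, $m$ derivatives of $u^{\mu}$ along nonzero vectors
$\vec w_i$ give $u^{\mu-2m}$ times a homogeneous polynomial. Modulo $u^2$, this
polynomial equals $\mu(\mu-2)\cdots(\mu-2m+2)\prod_i(\vec w_i\cdot\vec u)$. It is
nonzero for $\mu=\alpha-4<0$, because the irreducible polynomial $u^2$ does not
divide a product of linear forms. Every such derivative of $\kappa$ is therefore
unbounded near $\vec u=0$. Being analytic elsewhere, it vanishes on no open set.

Now suppose that $|\vec a_{\beta}|<4R$ for some $\beta\neq1$ in $\Gamma$, so that
the balls $B$ and $B-\vec a_{\beta}$ overlap. If $\beta$ is not a translation,
(\ref{sep}) gives $Q_{\beta}Q_1\kappa=0$ in the overlap, which is impossible. If
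$\beta$ is a translation, the periodicity of $G$ gives
$Q_1\kappa(\vec u)=Q_1\kappa(\vec u+\vec a_{\beta})$ there. By analyticity this
holds for all $\vec u\neq0,-\vec a_{\beta}$. But the left-hand side is unbounded
near $\vec u=0$ and the right-hand side is not. Together with II, this proves the
third result.

\medskip\noindent
{\bf III.} {\it For each of the ten compact flat topologies, any shape and any
position of the observer, a spectrum reproducing the standard density covariance
in $U$ exists if and only if $d\geq4R$.}
\medskip

Finally, we turn from ensemble averages to a single sky. Put $R=1$, fix a small
$\delta>0$, and define
\begin{equation}
\begin{gathered}
N=\ln{1\over\delta},\qquad M=\lceil N\rceil,\qquad \lambda=N^{2+2/\alpha},\qquad
J=\left\lfloor{N\over2\ln\lambda}\right\rfloor-1,\\
t_j=\lambda^{-j},\qquad \ell_j={t_j\over\lambda},\qquad
\rho_j={40\ell_j\over\lambda},\qquad \tau_j=N\rho_j^{\alpha/2}
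\qquad(1\leq j\leq J).
\end{gathered}
\end{equation}
Then $\ell_J^2\geq\delta$. We take $\delta$ so small that $J\geq1$,
$\lambda\geq16$ and all $\rho_j\geq\delta$.

Choose a plane through the observer and two circles on the sky whose axes lie in
this plane. Two chords of equal length, one from each circle and both
perpendicular to the plane, are opposite sides of an inscribed rectangle. A
{\it ladder of scale} $\ell$ is a set of $M$ such rectangles, built on the same
plane and circles, with the chord lengths $b_i=\ell(1+i/M)$, $i=1,\dots,M$. We
require the other side of each rectangle to be at least $1$. A sky {\it passes the
test} if, for every $j$,

\smallskip\noindent
(a) $|X|\leq\tau_j$ for each inscribed rectangle having a side not longer than
$\rho_j$;\\
(b) each ladder of scale $\ell_j$ contains a rectangle with $|X|>\tau_j$.

\smallskip\noindent
The test involves only the multipoles $l\geq2$, and it does not refer to the shape
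or orientation of any torus.

\medskip\noindent
{\bf IV.} {\it There is $\delta_0(\alpha)>0$ such that, for $\delta<\delta_0$, the
standard sky passes the test with probability at least $1-\delta$. For every
homogeneous potential on every torus with a period $L\leq(2+\delta)R$, the
probability of passing is at most $2^{-J}$, where}
\begin{equation}
J\sim{\alpha\over4(1+\alpha)}\,{\ln(1/\delta)\over\ln\ln(1/\delta)}\to\infty
\qquad\hbox{as }\delta\to0 .
\end{equation}

We begin with the torus. Passing to a multiple of $\vec L$ if necessary, we may
assume $L>1$. If $L<2$ and the matched circles have radius
$\sqrt{1-L^2/4}\geq\ell_J$, they carry a ladder of scale $\ell_J$ on which all
$X=0$. Then (b) always fails. In the remaining case $|L-2|\leq2\ell_J^2$. Direct
the $z$ axis along $\vec L$ and place $2^J$ observers at the points
\begin{equation}
\sum_{j=1}^J\omega_j\,(t_j,\,0,\,t_j^2/2),\qquad\omega_j\in\{0,1\}.
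\end{equation}
We claim that, for any periodic function $\Phi$, at most one of these observers
sees a sky that passes. By homogeneity they all have the same probability of
passing, so the bound $2^{-J}$ will follow. (Similar packing arguments at widely
separated scales are used for sets with excluded distances $^{18}$.)

Take two of the observers, and let $j$ be the first index at which their
$\omega_j$ differ. Write $t=t_j$ and $\ell=\ell_j$. Move the origin to the observer
$p$ with $\omega_j=0$. The other one is then at
\[
q=(t+\epsilon,\;0,\;t^2/2+\epsilon'),\qquad
|\epsilon|\leq2\ell,\quad|\epsilon'|\leq\ell^2 .
\]
Cut the unit spheres around $p$, $p+\vec L$ and $q$ by the planes $y=\pm b/2$, where
$\ell<b\leq2\ell$. Put $x=\epsilon+\zeta$ with $|\zeta|\leq\ell$. The upper arc of
the first sphere, the lower arc of the second and the upper arc of the third are
\[
z_1=\sqrt{1-b^2/4-x^2},\qquad z_2=L-z_1,\qquad
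z_3={t^2\over2}+\epsilon'+\sqrt{1-b^2/4-(t-\zeta)^2}.
\]
For $0\leq s\leq1$ we have $0\leq1-\sqrt{1-s}\leq s$ and
$|\sqrt{1-s}-1+s/2|\leq s^2/2$. Also $b^2/4+(t-\zeta)^2\leq2t^2$ and
$t^4\leq\ell^2$. It follows that
\begin{equation}
|z_1-1|\leq10\ell^2,\qquad|z_2-1|\leq12\ell^2,\qquad
|z_3-1-t\zeta|\leq4\ell^2 .
\end{equation}
So $z_3-z_1$ and $z_3-z_2$ both differ from $t\zeta$ by at most $16\ell^2$. Each of
them has a zero with $|\zeta|\leq16\ell^2/t=16\ell/\lambda\leq\ell$. The distance
between the two crossing points is at most $32\ell/\lambda+22\ell^2\leq\rho_j$.

The crossing points in the two planes $y=\pm b/2$ form a rectangle on the sky of
$q$. One of its sides is not longer than $\rho_j$. If $q$ passes, then
$|X|\leq\tau_j$ by (a). Now shift by $-\vec L$ the two vertices lying on the sphere
around $p+\vec L$. This does not change $X$, and it gives a rectangle on the sky of
$p$ with one side $b$ and the other at least $L-\rho_j\geq1$. Its sides of length
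$b$ are chords of the circles in which this sky meets the spheres around $q$ and
$q-\vec L$. The axes of both circles lie in the plane $y=0$. Taking
$b=b_1,\dots,b_M$, we get a ladder of scale $\ell_j$ with $|X|\leq\tau_j$ throughout.
Thus $p$ violates (b), and the claim is proved.

It remains to treat the standard sky. Below, $A$ and $c$ denote positive constants
depending only on $\alpha$. All sums $X$ have the same joint law as for the field
in ${\bf R}^3$ with the covariance $K$, so we use this field. Its mean square
increments do not exceed (\ref{std}). Let $\Omega(\rho)$ be the supremum of
$|\Phi(\vec x)-\Phi(\vec y)|$ over pairs on the sphere with
$|\vec x-\vec y|\leq\rho$. Dudley's entropy bound and the
Borell-Tsirelson-Ibragimov-Sudakov inequality $^{19}$ give, for $\rho\leq1/2$ and
$\nu>0$,
\begin{equation}
{\rm Prob}\left\{\Omega(\rho)>A\rho^{\alpha/2}\left(\sqrt{\ln(1/\rho)}+\nu\right)
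\right\}\leq e^{-\nu^2}.
\end{equation}
Take $\nu^2=2N$ and use $\rho_j\geq\delta$. For small $\delta$, the inequalities
$\Omega(\rho_j)\leq\tau_j/2$ then hold for all $j$, except with probability at most
$J\delta^2$. They imply (a).

For (b), first fix one ladder of scale $\ell_j$. Its $4M$ vertices are at mutual
distances at least $\eta=\ell_j/2M$. Indeed, different heights $\pm b_i/2$ above the
plane differ by at least $\eta$, and vertices at the same height are at least $1$
apart. Use (\ref{mix}) to split the field into two independent parts, the first
coming from $t\leq\eta/2$. The first part has independent values at the $4M$
vertices, each with the variance $\int_0^{\eta/2}w\,dt\geq c\eta^{\alpha}$. (This is
a form of the local nondeterminism of $^{20}$.) Conditionally on the second part,
the $M$ sums $X$ are therefore independent normal variables with densities at most
$A\eta^{-\alpha/2}$. Since $\rho_j/\eta=80M/\lambda$, we get
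\begin{equation}
{\rm Prob}\left\{\hbox{all }|X|\leq3\tau_j\right\}
\leq\left(A\tau_j\eta^{-\alpha/2}\right)^M\leq\left(AN^{-\alpha/2}\right)^M .
\label{one}
\end{equation}

To cover all ladders at once, let $\vec e$ be the unit normal to the plane, and write
a circle as $\vec x\cdot\vec n=h$ with a unit vector $\vec n\perp\vec e$. The ends of
its chords are
\[
h\vec n\pm\sqrt{1-h^2-b^2/4}\;\,\vec e\times\vec n\pm{b\over2}\,\vec e .
\]
A ladder is thus fixed by a point $(\vec e,\vec n_1,h_1,\vec n_2,h_2)$ of a compact
six-dimensional manifold, together with $2M$ signs of the square roots. Changing
this point by $\sigma\leq1$ moves the vertices by at most $A\sqrt\sigma$. Hence there
is a set of at most $4^MA\rho_j^{-12}$ ladders such that every ladder is within
$\rho_j$ of one of them, vertex by vertex. Such a displacement changes each $X$ by at
most $4\Omega(\rho_j)\leq2\tau_j$. So (b) holds if each ladder of this finite set has
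a rectangle with $|X|>3\tau_j$. By (\ref{one}), the total probability of failing the
test is at most
\begin{equation}
J\delta^2+JA\,\delta^{-12}\left(4AN^{-\alpha/2}\right)^M .
\end{equation}
Since $J\leq N\leq M$ and $N^{-\alpha/2}\to0$, this is less than $\delta$ for small
$\delta$. The proof of IV is complete.

Thus, when the primordial spectrum is unknown, the situation for a torus with the
shortest period $L$ is as follows: \\
1) for $L\leq(2+\delta)R$, which includes tori without matched circles, one ideal sky
distinguishes it from the standard model, with errors tending to zero as
$\delta\to0$; \\
2) for $L<4R$, no spectrum and no homogeneous non-Gaussian statistics can give it the
standard temperature covariance; \\
3) for $L\geq4R$, the spectrum $P_{\ast}$ hides it exactly, so no spectrum-independent
restriction can reach further.

These are theoretical restrictions. No maps have been analysed here, and the
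observational limits $^{5,6}$ are not changed. Results I and III concern ensemble
covariances, which cosmic variance prevents us from measuring exactly. Result IV
assumes that (2) holds on a complete noiseless sky down to very small angles. Its
constants have not been optimized, and for $\alpha\approx0.035$ the value of
$\delta_0$ given by the proof is far too small for practical use. The Doppler and
integrated Sachs-Wolfe terms have been neglected. However, the proof of I uses only
that the map is the restriction of a homogeneous periodic scalar field to a sphere.
For scalar perturbations and instantaneous recombination, the map with the coefficients
$[(l-2)!/(l+2)!]^{1/2}a^E_{lm}$ of the polarization produced at last scattering has
this form $^{21}$, and it contains neither term. The bound (\ref{main}) therefore
applies to that map as well, with its own value of $\theta_0$.

\vspace{1cm}
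\centerline{\bf REFERENCES}
\vspace{1cm}
\noindent
$^1$A. A. Starobinsky, JETP Lett. {\bf 57}, 622 (1993). \\
$^2$I. Yu. Sokolov, JETP Lett. {\bf 57}, 617 (1993); D. Stevens, D. Scott and J. Silk,
Phys. Rev. Lett. {\bf 71}, 20 (1993). \\
$^3$A. de Oliveira-Costa, G. F. Smoot and A. A. Starobinsky, Astroph. J. {\bf 468}, 457
(1996). \\
$^4$N. J. Cornish, D. N. Spergel and G. D. Starkman, Class. Quantum Grav. {\bf 15}, 2657
(1998). \\
$^5$P. M. Vaudrevange, G. D. Starkman, N. J. Cornish and D. N. Spergel, Phys. Rev. D
{\bf 86}, 083526 (2012). \\
$^6$Planck Collaboration, Astron. Astrophys. {\bf 594}, A18 (2016). The figure is quoted
from the review by C. J. Copi et al., arXiv:2606.24886 (2026). \\
$^7$O. Fabre, S. Prunet and J.-P. Uzan, arXiv:1311.3509 (2013); Y. Akrami et al., Phys.
Rev. Lett. {\bf 132}, 171501 (2024); D. P. Mihaylov et al., arXiv:2608.25033 (2026);
A. Samandar et al., arXiv:2610.17186 (2026). \\
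$^8$A. Hajian and T. Souradeep, arXiv:astro-ph/0301590 (2003); R. Aurich, M. J. France
and F. Steiner, arXiv:2611.29428 (2026). \\
$^9$J. Noltmann et al., arXiv:2602.15527 (2026). \\
$^{10}$R. K. Sachs and A. M. Wolfe, Astroph. J. {\bf 147}, 73 (1967). \\
$^{11}$Planck Collaboration, Astron. Astrophys. {\bf 641}, A6 (2020). \\
$^{12}$C. J. Copi, D. Huterer, D. J. Schwarz and G. D. Starkman, Mon. Not. Roy. Astron.
Soc. {\bf 399}, 295 (2009). \\
$^{13}$M. L. Stein, J. Comput. Graph. Stat. {\bf 11}, 587 (2002); T. Gneiting et al.,
J. Comput. Graph. Stat. {\bf 15}, 483 (2006). \\
$^{14}$T. Gneiting, J. Multivariate Anal. {\bf 69}, 88 (1999). \\
$^{15}$J. R. Bond, D. Pogosyan and T. Souradeep, Phys. Rev. D {\bf 62}, 043005 (2000). \\
$^{16}$M. S. Turner, Phys. Rev. D {\bf 44}, 3737 (1991); A. L. Erickcek, S. M. Carroll
and M. Kamionkowski, Phys. Rev. D {\bf 78}, 083012 (2008). \\
$^{17}$A. M. Kagan, Yu. V. Linnik and C. R. Rao, {\it Characterization Problems in
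Mathematical Statistics}, Wiley, New York (1973). \\
$^{18}$B. Bukh, Geom. Funct. Anal. {\bf 18}, 668 (2008). \\
$^{19}$R. J. Adler and J. E. Taylor, {\it Random Fields and Geometry}, Springer, New York
(2007), Secs. 1.3 and 2.1. \\
$^{20}$L. D. Pitt, Indiana Univ. Math. J. {\bf 27}, 309 (1978). \\
$^{21}$M. Zaldarriaga and U. Seljak, Phys. Rev. D {\bf 55}, 1830 (1997).

\end{document}
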